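\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{The exact range of the real and complex inertia bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inertia bound on the independence number of a graph can be optimized over real symmetric or over complex Hermitian weight matrices. We show that there is a graph with independence number $a$, complex bound $c$ and real bound $r$ if and only if $a=c=r=1$ or $2\le a\le c\le r\le 2c-1$. In particular, when the complex bound is tight the real bound can be as large as $2a-1$, and no larger. We also show that the smallest graphs for which the real bound is not tight have 11 vertices, and that the real bound is tight for the Paley graph on 13 vertices.
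\end{abstract}

\section{Introduction}\label{sec:intro}
An independent set of a graph $G$ gives a zero principal submatrix in every matrix supported on the edges of $G$, and this restricts the signs of the eigenvalues. Let $\F$ be $\R$ or $\C$. A \emph{weight matrix} of $G$ over $\F$ is a Hermitian matrix $W$ with entries in $\F$, indexed by the vertices, whose entry $w_{ij}$ vanishes unless $ij$ is an edge. Write $n_+(W)$ and $n_-(W)$ for the numbers of positive and negative eigenvalues, and put
$$\iota_\F(G)=\min_W\,\min\{|G|-n_+(W),\,|G|-n_-(W)\}.$$
The inertia bound of Cvetkovi\'c (see Lemma 9.6.3 in \cite{godsilroyle}, and \cite{wocjan} for complex weights) gives
$$\alpha(G)\le\iota_\C(G)\le\iota_\R(G).$$

Godsil asked whether $\alpha(G)=\iota_\R(G)$ always holds. Elzinga and Gregory \cite{gregory} verified this by computer for all graphs with at most 10 vertices. Sinkovic \cite{sinkovic} showed that the answer is no: Paley 17 has $\alpha=3$ and $\iota_\R=4$, and the bound also fails to be tight for its induced subgraphs on 16 vertices. Graphs with $\alpha<\iota_\C$ were found by Wocjan and Elphick \cite{wocjan}. This leads to the following refinement of Godsil's question.

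\begin{question}\label{qu:main}
Which triples of integers occur as $(\alpha(G),\iota_\C(G),\iota_\R(G))$?
\end{question}

Later work has estimated the gap in terms of the order $n$. Kwan and Wigderson \cite{kwan} found graphs with $\alpha\le4n^{3/4}$ and $\iota_\C\ge n/4$. Tang, Zhang and Elphick \cite{tang} showed that $\iota_\C$ is unbounded on graphs with $\alpha=2$. Chen and Zhang \cite{chen} improved the growth rate in that result to $n^{1/3}$, and proved that $\iota_\C$ has order $n/\log n$ for almost all graphs. These lower bounds apply to the two fields alike, so they do not separate $\iota_\R$ from $\iota_\C$.

We answer Question \ref{qu:main} completely. By Theorem \ref{thm:main}, the triples $(a,c,r)$ that occur are $(1,1,1)$ and those with
$$2\le a\le c\le r\le 2c-1.$$
There are two ingredients. In Section \ref{sec:Hk} a topological argument gives graphs with $\iota_\C=k$ and $\iota_\R=2k-1$. In Section \ref{sec:product} we show that replacing the complement of a graph by its product with a good expander changes neither bound. This lets us reduce the independence number of any graph to at most 2 while keeping the exact values of $\iota_\C$ and $\iota_\R$.

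Section \ref{sec:small} treats small graphs. It lowers the order of Sinkovic's example from 16 to 11, which is best possible. It also gives an optimal real weight matrix for Paley 13, which answers a question in \cite{sinkovic}.

\section{Preliminaries}\label{sec:prelim}
All graphs are finite, simple and have at least one vertex. It is convenient to pass to the complement $H=\overline G$ and to replace matrices by vectors.

Let $\F^{k,N}$ be the space $\F^k\oplus\F^N$ with the form
$$[(p,y),(p',y')]=p^*p'-y^*y'.$$
We call $p$ the \emph{first component} of $x=(p,y)$, and we call $x$ \emph{positive} if $[x,x]>0$. A positive vector has a nonzero first component. The \emph{index} of a subspace is the largest dimension of a positive definite subspace of it. The index of the span of a list of vectors is the number of positive eigenvalues of their Gram matrix. By Sylvester's law, the orthogonal complement of a nondegenerate subspace of index $j$ is isometric to $\F^{k-j,N'}$ for some $N'$.

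A \emph{$k$-representation} of $H$ over $\F$ assigns to each vertex $v$ a positive vector $x_v\in\F^{k,N}$, for some $N$, so that $[x_u,x_v]=0$ for every edge $uv$. Let $\rho_\F(H)$ be the least $k$ for which one exists. Equivalently, $\rho_\F(H)$ is the least value of $n_+(L)$ over Hermitian matrices $L$ with entries in $\F$ that have positive diagonal and vanish on the edges of $H$.

\begin{lemma}\label{lem:dictionary}
For every graph $G$ we have $\iota_\F(G)=\rho_\F(\overline G)$.
\end{lemma}

\begin{proof}
Since $-W$ is a weight matrix whenever $W$ is, $\iota_\F(G)$ is the least value of $|G|-n_-(W)$. For small $\delta>0$ the matrix $L=W+\delta I$ has $|G|-n_-(W)$ positive eigenvalues. It has positive diagonal and vanishes on the edges of $\overline G$. Conversely, any matrix $L$ with these last two properties is negative semidefinite on a subspace of dimension $|G|-n_+(L)$. Setting its diagonal to zero gives a weight matrix of $G$ that is negative definite on this subspace.
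\end{proof}

\begin{observation}\label{obs:basic}
The following hold over both fields.
\begin{enumerate}
\item If there is a homomorphism $H\to H'$, then $\rho_\F(H)\le\rho_\F(H')$.
\item The value of $\rho_\F$ on a disjoint union is the largest of its values on the parts.
\item Deleting a vertex lowers $\rho_\F$ by at most one.
\item $\rho_\F(K_a)=a$.
\end{enumerate}
\end{observation}

\begin{proof}
A representation can be composed with a homomorphism. Representations of the parts of a disjoint union can be placed in a common space. A deleted vertex can be restored by giving it a new positive coordinate. Finally, $a$ mutually orthogonal positive vectors span a positive definite subspace of dimension $a$, and $\F^{a,0}$ contains such vectors.
\end{proof}

\begin{lemma}\label{lem:upper}
For every graph $H$ we have $\rho_\R(H)\le2\rho_\C(H)-1$.
\end{lemma}

\begin{proof}
Take a representation in $\C^{k,N}$, and multiply each vector by a scalar of modulus one so that its first coordinate is real. The vectors now lie in $\R\oplus\C^{k-1}\oplus\C^N$. With the real part of the form, this space is $\R^{2k-1,2N}$.
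\end{proof}

Real spaces of index one have a property that complex ones lack. It follows from the inequality $|pp'|>|y||y'|$ for positive vectors $(p,y)$ and $(p',y')$.

\begin{observation}\label{obs:cones}
The positive vectors of $\R^{1,N}$ form two opposite convex cones. For positive vectors $x$ and $x'$, the product $[x,x']$ is positive if they lie in the same cone and negative otherwise.
\end{observation}

\section{The graphs $H_k$}\label{sec:Hk}
In this section we construct graphs $H_k$ that attain equality in Lemma \ref{lem:upper}. They are built from analogues of the Borsuk graphs. The use of antipodal maps to bound graph parameters goes back to Lov\'asz \cite{lovasz}, and Haviv \cite{haviv} applied it to orthogonal representations.

For $k\ge2$, let $\Omega_k$ be the space of ordered pairs of orthogonal lines in $\C^k$, and let $\tau$ interchange the two lines. Since $\Omega_k$ is a bundle over $\C P^{k-1}$ with fibre $\C P^{k-2}$, it is a compact simply connected manifold.

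\begin{lemma}\label{lem:noodd}
There is no continuous map $F:\Omega_k\to\R^{2k-2}\setminus\{0\}$ such that $F(\tau w)=-F(w)$ for all $w$.
\end{lemma}

\begin{proof}
Suppose that $F$ exists, and normalize it to take values in $S^{2k-3}$. Fix a unit vector $e\in\C^k$. The unit vectors $\xi$ orthogonal to $e$ form another sphere $S^{2k-3}$. Map this sphere to $\Omega_k$ by
$$g_t(\xi)=\big(\C(e\cos t+\xi\sin t),\ \C(e\sin t-\xi\cos t)\big).$$
We have $g_0(-\xi)=g_0(\xi)$. Thus $F\circ g_0$ factors through the double cover $S^{2k-3}\to\R P^{2k-3}$ and has even degree. We also have $g_{\pi/4}(-\xi)=\tau g_{\pi/4}(\xi)$. Thus $F\circ g_{\pi/4}$ is an odd map of a sphere to itself, and it has odd degree by Borsuk's theorem (Proposition 2B.6 in \cite{hatcher}). The two maps are homotopic, which is a contradiction.
\end{proof}

Identify a line with the orthogonal projection onto it. A point of $\Omega_k$ is then a pair $(P,Q)$ of Hermitian matrices with $PQ=0$. With the Frobenius norm, $\Omega_k$ lies in a Euclidean space of dimension $2k^2$. The map $\tau$ is an isometry, and $\|\tau z-z\|=2$ for all $z\in\Omega_k$. Put
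$$D=5^{2k^2},\qquad\varepsilon=\frac1{8D},$$
and let $U$ be a maximal subset of $\Omega_k$ whose points are at mutual distance at least $\varepsilon$. Every point of $\Omega_k$ is at distance less than $\varepsilon$ from a point of $U$. By comparing volumes, a closed ball of radius $2\varepsilon$ contains at most $D$ points of $U$. In particular $U$ is finite.

Let $H_1=K_1$. For $k\ge2$, construct $H_k$ in two steps.
\begin{itemize}
\item Start with the vertex set $U$, and join $z$ to $z'$ when $\|\tau z-z'\|\le2\varepsilon$.
\item For each $z\in U$ add a new copy of $H_{k-1}$, and join all of its vertices to all vertices of $U_z=\{z'\in U:\|z-z'\|\le2\varepsilon\}$.
\end{itemize}

\begin{lemma}\label{lem:complex}
$\rho_\C(H_k)\le k$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being clear. For $z=(P,Q)\in U$, choose a unit vector $p_z$ in the range of $P$. If $z'=(P',Q')\in U$ is adjacent to $z$, then $\|P'-Q\|\le2\varepsilon$, and so
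$$|p_z^*p_{z'}|=|Pp_{z'}|=|P(P'-Q)p_{z'}|\le2\varepsilon.$$
Let $B$ be the Hermitian matrix indexed by $U$ with entries $p_z^*p_{z'}$ on the edges and zero elsewhere. Its operator norm is at most $2D\varepsilon=1/4$. Hence all eigenvalues of $\frac12I+B$ are at least $1/4$, and it is the Gram matrix of vectors $y_z$ in a Euclidean space $\C^N$. The vectors $x_z=(p_z,y_z)$ satisfy $[x_z,x_z]=1/2$, and adjacent vertices of $U$ receive orthogonal vectors.

Now fix $z=(P,Q)\in U$. For $z'=(P',Q')\in U_z$ we have
$$|(I-P)p_{z'}|=|(P'-P)p_{z'}|\le2\varepsilon.$$
Consider the hyperplane of coefficient vectors $\gamma\in\C^{U_z}$ for which $P\sum\gamma_{z'}p_{z'}=0$. For $\gamma\ne0$ in this hyperplane,
$$\Big|\sum\gamma_{z'}p_{z'}\Big|^2\le4\varepsilon^2D|\gamma|^2<\tfrac14|\gamma|^2\le\Big|\sum\gamma_{z'}y_{z'}\Big|^2.$$
So the Gram matrix of the vectors $x_{z'}$, $z'\in U_z$, has at least $|U_z|-1$ negative eigenvalues. Its diagonal is positive, so the remaining eigenvalue is positive. These vectors therefore span a nondegenerate subspace of index one, whose orthogonal complement is isometric to some $\C^{k-1,N'}$. We can make $N'$ as large as we like by increasing $N$. By induction, the copy of $H_{k-1}$ joined to $U_z$ can then be represented in this complement.
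\end{proof}

\begin{lemma}\label{lem:real}
$\rho_\R(H_k)\ge2k-1$.
\end{lemma}

\begin{proof}
Again we use induction, and the case $k=1$ is clear. Let $k\ge2$, and suppose that $H_k$ has a representation $x$ in $\R^{2k-2,N}$. For $z\in U$, the vectors of the copy of $H_{k-1}$ joined to $U_z$ span a subspace of index at least $2k-3$. Choose a positive definite subspace of dimension $2k-3$ in it. Its orthogonal complement is isometric to $\R^{1,N}$ and contains $x_{z'}$ for every $z'\in U_z$.

The open sets $O_z=\{w\in\Omega_k:\|w-z\|<\varepsilon\}$, $z\in U$, cover $\Omega_k$. Put $U(w)=\{z\in U:w\in O_z\}$. If $z\in U(w)$ then $U(w)\subseteq U_z$. Thus the vectors assigned to $U(w)$ lie in a common copy of $\R^{1,N}$. By Observation \ref{obs:cones}, the sign $\sigma(z,z')$ of $[x_z,x_{z'}]$ is nonzero whenever $O_z$ meets $O_{z'}$, and
$$\sigma(z,z')\,\sigma(z',z'')=\sigma(z,z'')$$
whenever $O_z$, $O_{z'}$ and $O_{z''}$ have a common point. These signs are therefore the transition functions of a double cover of $\Omega_k$. The cover is trivial because $\Omega_k$ is simply connected. That is, there are continuous functions $\sigma_z:O_z\to\{1,-1\}$ with $\sigma_z\sigma_{z'}=\sigma(z,z')$ on $O_z\cap O_{z'}$.

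Define a continuous map $f:\Omega_k\to\R^{2k-2,N}$ by
$$f(w)=\sum_{z\in U(w)}\big(\varepsilon-\|w-z\|\big)\,\sigma_z(w)\,x_z .$$
The vectors $\sigma_z(w)x_z$ in this sum have positive products with each other. They lie in a single cone of Observation \ref{obs:cones}, so $f(w)$ is positive. If $z\in U(w)$ and $z'\in U(\tau w)$, then $\|\tau z-z'\|<2\varepsilon$, so $z$ and $z'$ are adjacent. Hence $[f(w),f(\tau w)]=0$, and $f(w)-f(\tau w)$ is positive. Its first component $F(w)\in\R^{2k-2}$ is nonzero, depends continuously on $w$, and satisfies $F(\tau w)=-F(w)$. This contradicts Lemma \ref{lem:noodd}.
\end{proof}

Lemmas \ref{lem:upper}, \ref{lem:complex} and \ref{lem:real} together determine both values.

\begin{theorem}\label{thm:Hk}
For every $k\ge1$ we have $\rho_\C(H_k)=k$ and $\rho_\R(H_k)=2k-1$.
\end{theorem}

\section{Products with expanders}\label{sec:product}
The product $H\times X$ has vertex set $V(H)\times V(X)$, with $(u,s)$ adjacent to $(v,t)$ when $uv\in E(H)$ and $st\in E(X)$. Both projections are homomorphisms. Thus $H\times X$ is triangle-free when $X$ is, and $\rho_\F(H\times X)\le\rho_\F(H)$. We show that equality holds when $X$ is a good expander. Expansion was first used to bound the inertia from below in \cite{tang}. Our statement is an analogue, for representations, of the sparse incomparability lemma for homomorphisms \cite{nesetril}.

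Let $X$ be a $d$-regular graph on $n$ vertices, with $d\ge1$. Call $X$ a \emph{$\lambda$-expander} if all eigenvalues of its adjacency matrix on the orthogonal complement of the all-ones vector have absolute value at most $\lambda d$. The least eigenvalue is at most $-1$, so a $\lambda$-expander has more than $1/\lambda$ vertices. Alon \cite{alon} constructed triangle-free $\lambda$-expanders with $\lambda$ arbitrarily small.

We write $\E$ for the average over $V(X)$, and $\E_{s\sim t}$ for the average over ordered pairs of adjacent vertices. For a function $f$ on $V(X)$ with values in a Euclidean space, let $\|f\|^2=\E|f|^2$, and let $Af(t)$ be the average of $f$ over the neighbours of $t$. For matrices, $|\cdot|$ is the Frobenius norm. Applying the eigenvalue bound to each coordinate gives
\begin{equation}\label{eq:average}
\|Af-\E f\|\le\lambda\|f\|,
\end{equation}
and hence the mixing inequality
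\begin{equation}\label{eq:mixing}
\big|\E_{s\sim t}\langle f(s),g(t)\rangle-\langle\E f,\E g\rangle\big|\le\lambda\|f\|\,\|g\|.
\end{equation}

The difficulty is that $[x,x]$ may be tiny compared with the Euclidean length of $x$, so that the error in (\ref{eq:mixing}) overwhelms it. The next lemma finds the right scale. It is a variant of Forster's radial isotropic position \cite{forster}.

\begin{lemma}\label{lem:scaling}
Let $n\ge k+2$, and let $x(s)=(p(s),y(s))$, $1\le s\le n$, be linearly independent vectors in $\F^{k,N}$ such that any $k$ of the $p(s)$ are linearly independent. Put $\kappa=1/(k+1)$. Then there are scalars $\gamma(s)>0$, vectors $\phi(s)\in\F^k$ and $e(s)\in\F^N$, and a linear map $\Lambda:\F^k\to\F^{k,N}$ such that
$$\gamma(s)x(s)=\Lambda\phi(s)+(0,e(s)),\qquad|\phi(s)|^2+|e(s)|^2=1$$
for all $s$, and the averages over $s$ satisfy
$$\E\,\phi\phi^*=\kappa I,\qquad\E\,e\phi^*=0,\qquad\E|e|^2=\kappa.$$
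\end{lemma}

\begin{proof}
For an invertible $k\times k$ matrix $T$ and an $N\times k$ matrix $B$ over $\F$, put
$$q_s=|Tp(s)|^2+|y(s)-Bp(s)|^2,\qquad\ell_s=\log q_s-\kappa\log|\det T|^2.$$
We first show that $\sum_s\ell_s$ attains its minimum.

Let $J$ be a set of $k+1$ indices. The span of the $x(s)$, $s\in J$, has a basis $b_0,b_1,\ldots,b_k$ in which $b_0$ has first component zero and the first components of $b_1,\ldots,b_k$ are the standard basis of $\F^k$. The map $(p,y)\mapsto(Tp,y-Bp)$ fixes $b_0$. It therefore sends this basis to vectors whose Euclidean Gram determinant is at least $|b_0|^2|\det T|^2$. By Hadamard's inequality, $\sum_{s\in J}\ell_s$ is bounded below independently of $T$ and $B$. Averaging over the sets $J$ that avoid a given index $s$ shows that $\sum_{t\ne s}\ell_t$ is bounded below as well.

On a sublevel set of $\sum_s\ell_s$, each $\ell_s$ is thus bounded above. So there is a constant $C$ with
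$$q_s\le C|\det T|^{2\kappa}\le C|T|^{2k/(k+1)}\qquad\text{for all }s.$$
As the $p(s)$ span $\F^k$, this bounds $T$, and then it bounds $B$. The $x(s)$ do not lie in a subspace of dimension $k$, so $\sum_s|y(s)-Bp(s)|^2$ has a positive minimum over all $B$. Hence $|\det T|$ is bounded away from zero. The sublevel sets are compact, and the minimum is attained.

At a minimum, put $\gamma(s)=q_s^{-1/2}$ and
$$\phi(s)=\gamma(s)Tp(s),\quad e(s)=\gamma(s)\big(y(s)-Bp(s)\big),\quad\Lambda\phi=(T^{-1}\phi,BT^{-1}\phi).$$
Differentiating along $T\mapsto(I+tM)T$, for arbitrary $M$, gives $\E\,\phi\phi^*=\kappa I$. Differentiating along $B\mapsto B+tMT$ gives $\E\,e\phi^*=0$. Finally, $\E|e|^2=1-k\kappa=\kappa$.
\end{proof}

\begin{theorem}\label{thm:product}
For every graph $H$ there is a $\lambda>0$ such that every $\lambda$-expander $X$ satisfies $\rho_\F(H\times X)=\rho_\F(H)$ for both $\F=\R$ and $\F=\C$.
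\end{theorem}

\begin{proof}
Let $k=\rho_\F(H\times X)$, so that $k\le\rho_\F(H)\le|H|$, and put $\kappa=1/(k+1)$. We construct a $k$-representation of $H$. Throughout, $\lambda$ is sufficiently small in terms of $H$, and the constants in $O(\cdot)$ depend only on $H$.

\emph{Normalization.} Take a $k$-representation of $H\times X$, and let $P$ and $Y$ be the Euclidean Gram matrices of its first and second components. Replace $Y$ by $Y+\delta I$, with $\delta>0$ so small that the vectors stay positive. Next perturb the first components so that any $k$ of them are independent, and add the resulting change in $P$ to $Y$. If the perturbation is small then $Y$ stays positive definite. We obtain a $k$-representation by linearly independent vectors $x_u(s)$, where $u\in V(H)$ and $s\in V(X)$.

Apply Lemma \ref{lem:scaling} separately for each $u$, and absorb the scalars into the representation. Then
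\begin{equation}\label{eq:split}
x_u(s)=\Lambda_u\phi_u(s)+(0,e_u(s)),
\end{equation}
where $\phi_u$ and $e_u$ have the properties listed in that lemma.

\emph{Removal of a few vertices.} Let $R_0$ be the set of $t\in V(X)$ such that $|A(\phi_u\phi_u^*)(t)-\kappa I|>\kappa/4$ for some $u$. By (\ref{eq:average}) and Markov's inequality, $|R_0|=O(\lambda^2n)$. Starting from $R=R_0$, repeatedly add to $R$ a vertex with more than $\kappa d/4$ neighbours in $R$, until there is none.

We claim that $|R|\le2|R_0|$ at the end. This is clear if $R_0$ is empty. Otherwise, suppose that $|R|=2|R_0|$ at some stage. Then $R$ spans more than $\kappa d|R|/8$ edges. Applying (\ref{eq:mixing}) to the indicator function of $R$ gives $\kappa/4<|R|/n+\lambda$, which is false for small $\lambda$. This proves the claim.

Let $S=V(X)\setminus R$, and redefine every $\phi_u$ and $e_u$ to be zero on $R$. A vertex of $S$ lies outside $R_0$ and has at most $\kappa d/4$ neighbours in $R$. Also $|R|=O(\lambda^2n)$. Therefore, in the semidefinite order,
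\begin{equation}\label{eq:frame}
A(\phi_u\phi_u^*)(t)\succeq\tfrac\kappa2I\quad(t\in S),\qquad\E\,\phi_u\phi_u^*\succeq\tfrac\kappa2I.
\end{equation}
Moreover $\E|e_u|^2=\kappa-O(\lambda^2)$, and the matrix $C_u=(\E\,e_u\phi_u^*)(\E\,\phi_u\phi_u^*)^{-1}$ has norm $O(\lambda^2)$. Replace $e_u$ by $e_u-C_u\phi_u$, and replace $\Lambda_u$ by the map $\phi\mapsto\Lambda_u\phi+(0,C_u\phi)$. Then (\ref{eq:split}) still holds for $s\in S$, the functions $\phi_u$ and $e_u$ vanish on $R$, and
\begin{equation}\label{eq:residual}
|\phi_u(s)|\le1,\qquad|e_u(s)|\le2,\qquad\E\,e_u\phi_u^*=0,\qquad\E|e_u|^2\ge\tfrac\kappa2.
\end{equation}

\emph{Positive vectors.} Sum the inequalities $[x_u(s),x_u(s)]>0$ over $s\in S$, and expand them using (\ref{eq:split}). The mixed terms cancel because $\E\,e_u\phi_u^*=0$. Hence
$$\E\,[\Lambda_u\phi_u,\Lambda_u\phi_u]>\E|e_u|^2\ge\tfrac\kappa2.$$
So there is an $s_u\in S$ for which $z_u=\Lambda_u\phi_u(s_u)$ satisfies $[z_u,z_u]>\kappa/2$.

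\emph{Near orthogonality.} Fix an edge $uv$ of $H$. We show that $[z_u,z_v]=O(\lambda)$. Define a $k\times k$ matrix $M$ and functions $\xi,\eta:V(X)\to\F^k$ by requiring, for all $\phi,\psi\in\F^k$, that
\begin{gather*}
\phi^*M\psi=[\Lambda_u\phi,\Lambda_v\psi],\\
\phi^*\xi(t)=[\Lambda_u\phi,(0,e_v(t))],\qquad\eta(s)^*\psi=[(0,e_u(s)),\Lambda_v\psi].
\end{gather*}
The functions $\xi$ and $\eta$ are linear images of $e_v$ and $e_u$. So they vanish on $R$, and $\E\,\xi\phi_v^*=\E\,\eta\phi_u^*=0$. On ordered pairs $(s,t)$ of adjacent vertices of $X$, consider the four functions $T_i(s,t)=f_i(s)^*g_i(t)$ and the four numbers $m_i$ given by
$$\begin{array}{c|cccc}
i&0&1&2&3\\ \hline
f_i&\phi_u&\phi_u&\eta&e_u\\
g_i&M\phi_v&\xi&\phi_v&e_v\\
m_i&|M|&\|\xi\|&\|\eta\|&4
\end{array}$$
We have
\begin{equation}\label{eq:edge}
T_0+T_1+T_2=T_3.
\end{equation}
Indeed, for $s,t\in S$ this says that $[x_u(s),x_v(t)]=0$, and otherwise all four terms vanish. By (\ref{eq:frame}),
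$$\E_{s\sim t}|T_0|^2\ge\tfrac{\kappa^2}4m_0^2,\qquad\E_{s\sim t}|T_1|^2\ge\tfrac\kappa2m_1^2,\qquad\E_{s\sim t}|T_2|^2\ge\tfrac\kappa2m_2^2.$$

The product $\overline{T_i}\,T_j$ is the Frobenius inner product of $f_j(s)f_i(s)^*$ with $g_j(t)g_i(t)^*$. For $(i,j)=(0,1)$ and $(2,3)$ the function $g_jg_i^*$ has mean zero. For the other four pairs $i<j$ the function $f_jf_i^*$ has mean zero. In all six cases the pointwise bounds in (\ref{eq:residual}) give $\|f_jf_i^*\|\,\|g_jg_i^*\|\le m_im_j$. By (\ref{eq:mixing}),
$$\big|\E_{s\sim t}\overline{T_i}\,T_j\big|\le\lambda m_im_j\qquad(i\ne j).$$
Put $T=T_0+T_1+T_2$ and $m=m_0+m_1+m_2$. These estimates and (\ref{eq:edge}) yield
$$\Big(\frac{\kappa^2}{12}-\lambda\Big)m^2\le\E_{s\sim t}|T|^2=\E_{s\sim t}\overline T\,T_3\le4\lambda m.$$
Thus $m=O(\lambda)$, and $|[z_u,z_v]|\le|M|=O(\lambda)$.

\emph{Correction.} Let $B$ be the Hermitian matrix indexed by $V(H)$ with entries $[z_u,z_v]$ on the edges and zero elsewhere. Its norm is $O(\lambda)$, so $\frac\kappa4I+B$ is the Euclidean Gram matrix of some vectors $y'_u$. Append $y'_u$ to the second component of $z_u$. The new vectors are positive, since $[z_u,z_u]>\kappa/2$, and they are orthogonal on every edge of $H$. They form a $k$-representation of $H$.
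\end{proof}

\section{The possible values}\label{sec:values}
We can now answer Question \ref{qu:main}.

\begin{theorem}\label{thm:main}
Let $a$, $c$ and $r$ be positive integers. There is a graph $G$ with
$$\alpha(G)=a,\qquad\iota_\C(G)=c,\qquad\iota_\R(G)=r$$
if and only if $a=c=r=1$ or $2\le a\le c\le r\le2c-1$.
\end{theorem}

\begin{proof}
The inertia bound and Lemmas \ref{lem:dictionary} and \ref{lem:upper} give $a\le c\le r\le2c-1$. The graphs with $a=1$ are the complete graphs, and their adjacency matrices show that $c=r=1$.

Now let $2\le a\le c\le r\le2c-1$. Choose a triangle-free $\lambda$-expander $X$, with $\lambda$ small enough for Theorem \ref{thm:product} to apply to both $K_c$ and $H_c$. The graphs $K_c\times X$ and $H_c\times X$ are triangle-free. By Observation \ref{obs:basic} and Theorem \ref{thm:Hk},
$$\rho_\C(K_c\times X)=\rho_\R(K_c\times X)=\rho_\C(H_c\times X)=c,\qquad\rho_\R(H_c\times X)=2c-1.$$
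Delete vertices from $H_c\times X$ one at a time. The value of $\rho_\R$ falls from $2c-1$ to $1$ in steps of at most one. So some induced subgraph $H'$ has $\rho_\R(H')=r$ and $\rho_\C(H')\le c$.

Let $H$ be the disjoint union of $K_a$, $K_c\times X$ and $H'$. Its clique number is $a$. By Observation \ref{obs:basic}, $\rho_\C(H)=c$ and $\rho_\R(H)=r$. By Lemma \ref{lem:dictionary}, the graph $G=\overline H$ has the required values.
\end{proof}

\section{Eleven vertices and Paley 13}\label{sec:small}
The graphs of Theorem \ref{thm:main} are large. We finish by locating the first failure of the real bound, among all graphs and among Paley graphs.

The Gr\"otzsch graph has vertices $w$, $u_i$ and $v_i$ for $i\in\mathbb Z_5$, and edges $v_iv_{i+1}$, $u_iv_{i-1}$, $u_iv_{i+1}$ and $wu_i$. It is triangle-free. The obstruction used below is known in statistics, where $\rho_\R$ appears in a different form as the weak maximum likelihood threshold \cite{gross,bernstein}. There it is the cycle condition of Buhl \cite{buhl}. The Gr\"otzsch graph violates that condition by the classical fact that it is not the cover graph of a poset. Our contribution is the consequence for the inertia bound, and we include a direct proof.

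\begin{theorem}\label{thm:eleven}
The complement of the Gr\"otzsch graph has $\alpha=2$ and $\iota_\R\ge3$. Consequently the least order of a graph with $\alpha<\iota_\R$ is 11.
\end{theorem}

\begin{proof}
Suppose that the Gr\"otzsch graph has a representation $x_v=(p_v,y_v)$ in $\R^{2,N}$. If $x$ is positive and orthogonal to $x_v$, then $x-tx_v$ is positive for all real $t$, so the first component of $x$ is not a multiple of $p_v$. Hence the two cones of positive vectors in $x_v^\perp\cong\R^{1,N}$ project to opposite sides of the line $\R p_v$. By Observation \ref{obs:cones}, neighbours $a$ and $b$ of $v$ have $[x_a,x_b]>0$ if $p_a$ and $p_b$ lie on the same side of this line, and $[x_a,x_b]<0$ otherwise.

After changing signs, each $p_v$ has polar angle $\theta_v\in[0,\pi)$. For adjacent vertices $a$ and $b$, let $o(a,b)=\pm1$ be the sign of $\theta_b-\theta_a$. No 4-cycle $abcd$ has $\theta_a<\theta_b<\theta_c<\theta_d$, since $v=b$ would give $[x_a,x_c]<0$ while $v=d$ would give $[x_a,x_c]>0$. Any three edges of a 4-cycle are consecutive, so $o$ sums to zero around every 4-cycle.

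Add these sums for the ten cycles $v_{i-1}v_iv_{i+1}u_i$ and $wu_{i-1}v_iu_{i+1}$. Every edge incident with some $u_i$ is traversed once in each direction. What remains is $2\sum_io(v_i,v_{i+1})=0$. This is impossible, as the sum has five odd terms. So $\iota_\R\ge3$ by Lemma \ref{lem:dictionary}.

The last assertion follows from the computation of Elzinga and Gregory \cite{gregory}, which shows that $\alpha=\iota_\R$ for every graph of order at most 10.
\end{proof}

Paley 13 has vertex set $\mathbb Z_{13}$, with two vertices adjacent when their difference is $\pm1$, $\pm3$ or $\pm4$. The set $\{0,2,7\}$ is independent. We look for a weight matrix that respects multiplication by 4, up to signs, instead of translation.

\begin{theorem}\label{thm:paley}
Paley 13 has a real weight matrix with 3 positive and 10 negative eigenvalues. Hence it has $\alpha=\iota_\R=3$.
\end{theorem}

\begin{proof}
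The nonzero vertices are $a_j=2\cdot4^j$ and $b_j=4^{j+1}$ for $j\in\mathbb Z_6$. Define $W$ by the following weights.
$$\begin{array}{ccccccc}
a_ja_{j+3}&a_ja_{j+2}&b_jb_{j+1}&a_jb_{j+1}&a_jb_{j-1}&a_jb_{j+2}&0\,b_j\\ \hline
4&-5/2&-1&1&-1&-1&(-1)^j
\end{array}$$
For $j=0$ these pairs are $\{2,11\}$, $\{2,6\}$, $\{4,3\}$, $\{2,3\}$, $\{2,1\}$, $\{2,12\}$ and $\{0,4\}$, all of which are edges. Multiplication by 4 is an automorphism, so $W$ is a weight matrix.

For each sixth root of unity $\omega$, take the unit vector with entries $\omega^j/\sqrt6$ at the vertices $a_j$, and the unit vector with entries $\omega^j/\sqrt6$ at the vertices $b_j$. Together with the unit vector at the vertex 0, these form an orthonormal basis. In this basis $W$ is block diagonal. Each $\omega\ne-1$ gives the block
$$\begin{bmatrix}4\omega^3-\frac52(\omega^2+\omega^{-2})&\zeta\\ \overline\zeta&-(\omega+\omega^{-1})\end{bmatrix},\qquad\zeta=\omega-\omega^{-1}-\omega^2.$$
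These five blocks are as follows.
$$\begin{array}{c|cccc}
\omega&\text{diagonal}&|\zeta|^2&\text{determinant}&(n_+,n_-)\\ \hline
1&-1,\ -2&1&1&(0,2)\\
e^{\pm\pi i/3}&-3/2,\ -1&1&1/2&(0,2)\\
e^{\pm2\pi i/3}&13/2,\ 1&7&-1/2&(1,1)
\end{array}$$
The root $\omega=-1$ and the vertex 0 give the block
$$\begin{bmatrix}-9&-1&0\\-1&2&\sqrt6\\0&\sqrt6&0\end{bmatrix}.$$
It has determinant 54 and trace $-7$, so it has one positive and two negative eigenvalues. In total $n_+(W)=3$ and $n_-(W)=10$.
\end{proof}

The Paley graphs on 5 and 9 vertices are covered by \cite{gregory}. Thus Sinkovic's example is the smallest Paley graph for which the real bound is not tight.

\section{Conclusion}
Theorem \ref{thm:main} shows that, apart from the case of complete graphs, the inequalities $\alpha\le\iota_\C\le\iota_\R\le2\iota_\C-1$ are the only relations among the three parameters. It concerns their values, and it does not improve the growth rates in terms of the order that were obtained in \cite{kwan,chen}. We have not tried to keep $H_k$ small.

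\begin{question}
Are there graphs with $\iota_\C=k$ and $\iota_\R=2k-1$ whose order is polynomial in $k$?
\end{question}

The proof of Theorem \ref{thm:eleven} rests on Observation \ref{obs:cones}, so it applies only to real weights.

\begin{question}
What is the least order of a graph with $\alpha<\iota_\C$?
\end{question}

A Paley graph of square order $q$ has independence number $\sqrt q$ and is covered by $\sqrt q$ cliques, so the real bound is tight for it. In view of Theorem \ref{thm:paley} we ask about the remaining orders.

\begin{question}
Are 5 and 13 the only nonsquare orders for which the Paley graph has $\alpha=\iota_\R$?
\end{question}

\end{document}
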